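# The low Mach number limit of full MHD with large temperature variations: lifespan and convergence rates for ill-prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the full compressible MHD equations on $\mathbb R^3$ with temperature variations and sound waves of order one. We prove that, for small Mach number $\varepsilon$, the solution exists on any time interval on which the limit system has a regular solution. It converges at a logarithmic rate in $\varepsilon$, and the rate for the pressure is optimal for the linearized equations. The constants are uniform over a range of dissipation coefficients that contains the ideal, non-resistive and fully dissipative systems. For well-prepared data on $\mathbb R^3$ or $\mathbb T^3$, still with large temperature variations, the rate is $O(\varepsilon)$.

## 1. Introduction

Let $\Omega=\mathbb R^3$ or $\mathbb T^3$, $\gamma>1$ and $D=\partial_t+u\cdot\nabla$. In the scaling of [10], the full MHD equations are
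$$
\begin{aligned}
&D\rho+\rho\operatorname{div}u=0,\qquad P=\rho\theta,\\
&\rho Du+\varepsilon^{-2}\nabla P=\operatorname{curl}H\times H+\mathcal Vu,\\
&DH=H\cdot\nabla u-H\operatorname{div}u+\nu\Delta H,\qquad \operatorname{div}H=0,\\
&\rho D\theta+(\gamma-1)P\operatorname{div}u=\kappa\Delta\theta+\varepsilon^2Q,
\end{aligned}\tag{1.1}
$$
where
$$\mathcal Vu=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\qquad Q=\nu|\operatorname{curl}H|^2+\tfrac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\operatorname{div}u)^2 .$$
Put $k=\kappa/\gamma$ and $p=\varepsilon^{-1}\log P$. The formal limit of $(\theta,u,H)$ solves
$$
\begin{aligned}
&\partial_t\vartheta+w\cdot\nabla\vartheta=k\vartheta\Delta\vartheta,\qquad \operatorname{div}w=k\Delta\vartheta,\\
&\vartheta^{-1}(\partial_tw+w\cdot\nabla w)+\nabla\pi=\operatorname{curl}B\times B+\mathcal Vw,\\
&\partial_tB=\operatorname{curl}(w\times B)+\nu\Delta B,\qquad\operatorname{div}B=0 .
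\end{aligned}\tag{1.2}
$$
For $\vartheta\equiv1$ this is incompressible MHD.

### Known results

Jiang, Ju and Li [10] proved existence on the lifespan of the incompressible solution, with rate $O(\varepsilon)$ in $H^s$. Their data are well prepared, with density and temperature equal to $1+O(\varepsilon^2)$.

For ill-prepared data and large temperature variations, the basic results are those of Métivier and Schochet [18] for Euler and Alazard [1] for Navier–Stokes–Fourier. The best results for MHD are the following.

- Jiang, Ju, Li and Xin [12] treat $\mathbb R^3$, with $\mu,\nu,\kappa$ all bounded away from zero.
- Jiang, Ju and Li [11] treat ideal and non-resistive flows without heat conduction.
- Ju, Wang and Zhang [14] treat ideal flows in a half-space.

These theorems hold on a short time interval. Convergence is proved by compactness and defect measures, and has no rate.

The rates known to me for ill-prepared MHD data, such as [17], concern limits of constant density. Recent work on Navier–Stokes–Fourier flows with large temperature variations covers well-prepared data in bounded domains [8] and flows near a planar diffusion wave [13]. The global result in [13] requires well-prepared data and a weak wave, and the ill-prepared result there is local in time.

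### New results

Write $\|\cdot\|_n$ for the $H^n$ norm and $\|\cdot\|=\|\cdot\|_0$. Let $\|f\|_{\rm ul}=\sup_x\|f\|_{L^2(B(x,1))}$, and let $\mathbb P$ be the Leray projector.

Fix an even integer $s=2m\ge4$ and an arbitrarily large $R\ge2$. The coefficients, which may depend on $\varepsilon$, satisfy
$$0\le\mu,\nu,\kappa\le R,\qquad -\tfrac23\mu\le\lambda\le R\mu,\qquad \kappa^2\le R\mu .\tag{1.3}$$
For suitable $R$ this allows any fixed coefficients with $\mu>0$. It also allows $\mu=\lambda=\kappa=0$ with any $\nu\ge0$. The data, which may also depend on $\varepsilon$, satisfy
$$
\begin{gathered}
\rho_0=\Theta_0^{-1}e^{\varepsilon q_0},\qquad\theta_0=\Theta_0e^{\varepsilon\phi_0},\qquad\operatorname{div}H_0=0,\\
R^{-1}\le\Theta_0\le R,\qquad\|(q_0,\phi_0,u_0,H_0)\|_s+\|\Theta_0-1\|_{s+1}\le R.
\end{gathered}\tag{1.4}
$$
The setting of [10] has $\Theta_0=1$, and that of [12] has $\phi_0=0$.

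**Theorem 1.** *There are $T_0,\varepsilon_0,C>0$, depending only on $\gamma,s,R$, such that for $\varepsilon\le\varepsilon_0$ the solution of (1.1) exists on $[0,T_0]$ and*
$$\sup_t\|(p,u,H,\theta-1)\|_s\le C.\tag{1.5}$$

Put $\omega=(\mu+k)^{1/2}$. Let $T>0$ be arbitrary, and let $(\vartheta,w,B,\pi)$ solve (1.2) on $[0,T]$ with
$$R^{-1}\le\vartheta\le R,\qquad\|(\vartheta-1,\omega\nabla\vartheta,w,B)\|_4+\|\nabla\pi\|_2\le R.\tag{1.6}$$
Define
$$
\begin{aligned}
e(t)&=\|\theta-\vartheta\|+\|H-B\|+\|\mathbb P(\rho u-w/\vartheta)\|,\\
e_0&=\|\Theta_0-\vartheta(0)\|_1+\|H_0-B(0)\|+\|\mathbb P(u_0/\Theta_0-w(0)/\vartheta(0))\|,\\
d_0&=\|\operatorname{div}u_0-k\Delta\Theta_0\|+\|\nabla(q_0+\phi_0)\|.
\end{aligned}
$$
Smallness of $e_0$ does not restrict $q_0$, $\phi_0$ or the gradient part of $u_0/\Theta_0$.

**Theorem 2 (main theorem).** *Let $0<\eta\le\frac12$. There are $\varepsilon_0,a_0,C>0$, depending only on $\gamma,s,R,T,\eta$, such that in each case below the solution of (1.1) exists on all of $[0,T]$ and satisfies (1.5) and the stated estimates.*

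**(a) Ill-prepared data.** *If $\Omega=\mathbb R^3$, $|\nabla\Theta_0|\le R\langle x\rangle^{-1-2\eta}$ and $\varepsilon+e_0\le\varepsilon_0$, then*
$$\|p\|_{L^2(0,T;L^2_{\rm ul})}\le C|\log\varepsilon|^{-s},$$
$$\sup_{[0,T]}e+\|u-w\|_{L^2(0,T;L^2_{\rm ul})}\le C\big(e_0+|\log\varepsilon|^{1-s}\big).$$

**(b) Moderate temperature variations.** *If in addition $|\nabla\Theta_0|\le a_0\langle x\rangle^{-1-2\eta}$, both powers of $|\log\varepsilon|$ in (a) can be replaced by $\varepsilon^{\eta/256}$.*

**(c) Prepared data.** *If $\Omega=\mathbb R^3$ or $\mathbb T^3$ and $\varepsilon+e_0+d_0\le\varepsilon_0$, then*
$$\sup_{[0,T]}\big(e+\|u-w\|_{\rm ul}+\|\nabla p\|\big)\le C(\varepsilon+e_0+d_0).$$

To my knowledge, (a) gives the first convergence rate, and the first existence result on the whole lifespan of the limit, for ill-prepared data with large temperature variations. This appears to be new even for the Euler equations. The decay hypothesis is also weaker than the condition $|\nabla\theta_0|\le C|x|^{-2-\delta}$ of [12, 18].

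Theorem 1 removes the lower bounds on the coefficients required in [12]. Part (c) extends the lifespan and the $O(\varepsilon)$ rate of [10] to large temperature variations, with the rate measured in $L^2$ rather than $H^s$.

Section 7 shows that $|\log\varepsilon|^{-s}$ is optimal for the linearized equations. I do not claim optimality for the nonlinear system, or for the exponent in (b). The case $\mu=0<\kappa$ and convergence for ill-prepared data on $\mathbb T^3$ are not treated.

## 2. Reformulation

Define an auxiliary temperature $\Theta$ by
$$D\Theta=k\Theta\Delta\Theta,\qquad\Theta(0)=\Theta_0.\tag{2.1}$$
The maximum principle gives $R^{-1}\le\Theta\le R$. Define $q,\phi,g,v$ by
$$\rho=\Theta^{-1}e^{\varepsilon q},\qquad\theta=\Theta e^{\varepsilon\phi},\qquad g=k\nabla\Theta,\qquad v=u-g.$$
Then $p=q+\phi$. The field $v$ is a variant of Alazard's modified velocity [1], with $\Theta$ in place of $\theta$. Substitution in (1.1) gives
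$$
\begin{aligned}
Dq+\varepsilon^{-1}\operatorname{div}v&=0,\\
D\phi+(\gamma-1)\varepsilon^{-1}\operatorname{div}v&=\kappa\rho^{-1}\Delta\phi+f_0,\\
Dv+\varepsilon^{-1}\theta\nabla p&=\rho^{-1}(\operatorname{curl}H\times H+\mathcal Vv+\mathcal Vg)-k\Theta\nabla\operatorname{div}g+f_1,
\end{aligned}\tag{2.2}
$$
where
$$f_0=\kappa\Big[\frac{e^{-\varepsilon q}-1}{\varepsilon}\Delta\Theta+e^{-\varepsilon q}\big(2\nabla\Theta\cdot\nabla\phi+\varepsilon\Theta|\nabla\phi|^2\big)\Big]+\frac{\varepsilon Q}{P},\qquad f_1=\sum_jg_j\nabla u_j-g\operatorname{div}g .$$

For fixed parameters, (1.1) and (2.1) form a symmetrizable hyperbolic–parabolic system. We use its classical local theory [16, 22]. Data in $H^n$, $n\ge4$, modulo the constant state, give a unique solution continuous in $H^n$. It continues as long as its $H^n$ norm is bounded and $\rho,\theta,\Theta$ stay away from zero.

It suffices to prove the theorems for $H^\infty$ data. Indeed, mollifying $(q_0,\phi_0,u_0,H_0,\Theta_0)$ preserves (1.4), changes the decay constants by at most a factor $2$, and changes $e_0,d_0$ arbitrarily little. For fixed $\varepsilon$, the estimates pass to the limit by local compactness, uniqueness and lower semicontinuity. Proposition 3 below holds for every even $s\ge4$ with the same $M$, so $H^\infty$ regularity persists on all the intervals we use.

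## 3. A tame uniform estimate

Set
$$U=(q,\phi,v,H),\qquad Y=(U,\Theta-1,\omega\nabla\Theta),\qquad M=\|Y\|_{W^{2,\infty}}.$$
We also need the derivative of $\Theta$ along the magnetic field. Its role for ideal flows was observed in [14]. To allow dissipation, we regularize it:
$$Z=H/\rho,\qquad b=Z\cdot\nabla\Theta,\qquad\delta=k+\nu,\qquad\beta_\alpha=(1-\delta\Delta)^{-1}\partial^\alpha b\quad(|\alpha|=s).$$
Put
$$E_b=\sum_{|\alpha|=s}\big(\|\beta_\alpha\|^2+\delta\|\nabla\beta_\alpha\|^2\big),\qquad N^2=\|Y\|_s^2+E_b.$$
Since $E_b\le C\|b\|_s^2$, (1.4) bounds $N(0)$ in terms of $\gamma,s,R$.

**Proposition 3.** *There are a functional $\mathcal E$ and an increasing function $\Gamma$, the latter depending only on $\gamma,s,R$, such that, as long as $\varepsilon\le1$ and $\varepsilon\|(q,\phi)\|_{L^\infty}\le1$,*
$$\frac{d\mathcal E}{dt}\le\Gamma(M)\mathcal E,\qquad N\le\Gamma(\mathcal E),\qquad\mathcal E\le\Gamma(N).$$

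Since $M\le CN$, Theorem 1 follows by a continuity argument.

**Proof.** Constants $c_0,C_0$ depend only on $\gamma,s,R$. The constants in $\lesssim$ and $O(\cdot)$ may also depend increasingly on $M$. For functions, $O(\cdot)$ refers to the $L^2$ norm.

Write $f^\sharp=(-\Delta)^mf$ and set
$$\mathcal D_U^2=\mu\|\nabla v^\sharp\|^2+k\|\nabla\phi^\sharp\|^2+\nu\|\nabla H^\sharp\|^2,$$
$$\mathcal D_\Theta^2=k\omega^2\sum_{|\alpha|=s+1}\|\nabla\partial^\alpha\Theta\|^2,\qquad\mathcal D_b^2=k\delta\sum_{|\alpha|=s}\|\Delta\beta_\alpha\|^2 .$$
Let $S=N+\mathcal D_U+\mathcal D_\Theta+\mathcal D_b$. Since $k\le\sqrt k\,\omega$ and $k\le C_0\sqrt\mu$,
$$(\sqrt\mu+k)\|(u,v)\|_{s+1}+\sqrt k\|\phi\|_{s+1}+\sqrt\nu\|H\|_{s+1}+k\|\Theta-1\|_{s+2}\le C_0S.\tag{3.1}$$

We repeatedly use the Gagliardo–Nirenberg–Moser inequality
$$\Big\|\prod_i\partial^{\alpha_i}h_i\Big\|\le C\sum_i\|h_i\|_n\prod_{j\ne i}\|h_j\|_{L^\infty},\qquad\sum_i|\alpha_i|\le n,\tag{3.2}$$
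together with the chain rule. Usually the $h_i$ are derivatives of $Y$ of order at most two.

Call a smooth scalar or matrix function of $Y$ a *coefficient* if its derivatives are locally bounded, uniformly in the parameters. Examples are $\rho^{\pm1}$, $\theta^{\pm1}$, $(e^{\varepsilon\phi}-1)/\varepsilon$ and the components of $u$ and $g$. By (3.1) and (3.2),
$$\|(f_0,f_1,D\Theta)\|_s\lesssim S,\qquad\|(f_0,f_1,D\Theta,D\theta,DP)\|_{L^\infty}\lesssim1.\tag{3.3}$$

*Step 1: the auxiliary temperature.* Let
$$E_\Theta=\|\Theta-1\|_s^2+\omega^2\sum_{|\alpha|=s+1}\|\partial^\alpha\Theta\|^2.$$
The transport estimate and (3.3) give $\frac d{dt}\|\Theta-1\|_s^2\lesssim NS$. For $|\alpha|=s+1$,
$$D\partial^\alpha\Theta-k\operatorname{div}(\Theta\nabla\partial^\alpha\Theta)=-\partial^\alpha u\cdot\nabla\Theta+O\big(\|u\|_s+\|\nabla\Theta\|_s+k\|\Theta-1\|_{s+2}\big).$$
Pair this with $\omega^2\partial^\alpha\Theta$. The remainder contributes $O(NS)$. In the other term, write $\omega^2=\mu+k$ and integrate by parts once in the $k$ part:
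$$\omega^2|\langle\partial^\alpha u\cdot\nabla\Theta,\partial^\alpha\Theta\rangle|\lesssim\mu\|u\|_{s+1}\|\nabla\Theta\|_s+k\|u\|_s\|\Theta-1\|_{s+2}\lesssim NS.$$
Hence
$$E_\Theta'+c_0\mathcal D_\Theta^2\lesssim NS.\tag{3.4}$$

*Step 2: the derivative along the field.* Since $DZ=Z\cdot\nabla u+\nu\rho^{-1}\Delta H$,
$$Db=k\Delta(\Theta b)+kG+\nu\rho^{-1}\Delta H\cdot\nabla\Theta,\qquad G=Z\cdot\nabla(\Theta\Delta\Theta)-\Delta(\Theta Z\cdot\nabla\Theta).$$
The third derivatives in $G$ cancel, so $\|G\|_{s-2}\lesssim N$. Also $\|b\|_{s-1}\lesssim N$ and $\|b\|_{W^{1,\infty}}\lesssim1$.

Apply $\partial^\alpha$ with $|\alpha|=s$, pair with $\beta_\alpha$, and use $\partial^\alpha b=(1-\delta\Delta)\beta_\alpha$. The time derivatives sum to $E_b'/2$. The other terms are as follows.

- Up to $O(N)$, $\partial^\alpha(u\cdot\nabla b)$ consists of $u\cdot\nabla(1-\delta\Delta)\beta_\alpha$ and terms $(\partial u)(1-\delta\Delta)\beta_{\alpha'}$. After integration by parts these contribute $O(E_b)$, because $\|u\|_{W^{2,\infty}}\lesssim1$.
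- We have $\partial^\alpha(\Theta b)=-\delta\Theta\Delta\beta_\alpha+O(N)$ and $k\|\Delta\beta_\alpha\|\le\mathcal D_b$. So $k\Delta(\Theta b)$ contributes $-k\delta\int\Theta|\Delta\beta_\alpha|^2+O(N\mathcal D_b)$.
- Moving two derivatives onto $\beta_\alpha$ shows that $kG$ contributes $O(N\mathcal D_b)$.
- Moving one derivative bounds the resistive term by $\nu\|\rho^{-1}\Delta H\cdot\nabla\Theta\|_{s-1}\|\nabla\beta_\alpha\|\lesssim SN$.

Thus
$$E_b'+c_0\mathcal D_b^2\lesssim NS.\tag{3.5}$$

*Step 3: operators that commute with the singular terms.* Commuting with variable-coefficient operators adapted to acoustics goes back to [18], and to [11] for MHD. We use the weighted Hodge Laplacians
$$\mathcal L_0f=-\operatorname{div}(\Theta\nabla f),\qquad\mathcal L_1v=-\Theta\nabla\operatorname{div}v+\operatorname{curl}\big(\Theta^2\operatorname{curl}(v/\Theta)\big).$$
Put $J_0=\mathcal L_0^m$, $J_1=\mathcal L_1^m$ and $J_2=\Theta^m(-\Delta)^m$. Then
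$$\operatorname{div}J_1=J_0\operatorname{div},\qquad J_1(\Theta\nabla f)=\Theta\nabla J_0f.\tag{3.6}$$
Both $\mathcal L_j$ have the scalar principal part $-\Theta\Delta$. Therefore $\mathcal R_jf:=(J_j-J_2)f$ is a sum of monomials
$$c(\Theta)\,\partial^{\alpha_1}\Theta\cdots\partial^{\alpha_l}\Theta\,\partial^{\alpha_0}f,\qquad l\ge1,\quad|\alpha_1|,\dots,|\alpha_l|\ge1,\quad\sum_{i=0}^l|\alpha_i|=s.\tag{3.7}$$
By (3.2), for $i=0,1$ and any coefficient $a$,
$$\|\mathcal R_jf\|_i\lesssim\|f\|_{s-1+i}+\|f\|_{L^\infty}\|\nabla\Theta\|_{s-1+i},\tag{3.8}$$
$$\|J_j(af)-a\Theta^mf^\sharp\|\lesssim\|f\|_{s-1}+N\|f\|_{L^\infty}.\tag{3.9}$$
The constant in (3.8) depends on $M$ only through $\|\nabla\Theta\|_{L^\infty}$.

For $f\in\{q,\phi,v,H\}$ we also have
$$[D,J_j]f=O(S).\tag{3.10}$$
To see this, apply $D$ to each monomial of $J_jf$ and use $D\partial^\alpha=\partial^\alpha D-[\partial^\alpha,u\cdot\nabla]$. The terms containing $D\Theta$ have $s$ derivatives in total and are $O(S)$ by (3.3). The terms containing $u$ have $s+1$ derivatives and at least two differentiated factors. They are $O(N)$ by (3.2).

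*Step 4: the main energy.* Define
$$\|U\|_*^2=\int q^2+\frac{\phi^2}{\gamma-1}+\frac{|v|^2}\theta+\frac{|H|^2}P,\qquad U^*=(J_0q,J_0\phi,J_1v,J_2H).$$
Let $E_U=\|U\|_*^2+\|U^*\|_*^2$, with the same weights in both terms. By (3.3), differentiating the weights costs $O(N^2)$. The singular terms cancel in $\frac d{dt}\|U\|_*^2$, which is therefore $O(N^2)$.

Write $\varepsilon^{-1}\theta=\varepsilon^{-1}\Theta+a\Theta$ with $a=(e^{\varepsilon\phi}-1)/\varepsilon$. Then (3.6) and (3.9) give
$$J_1(\varepsilon^{-1}\theta\nabla p)=\varepsilon^{-1}\theta\nabla(q^*+\phi^*)+O(N).$$
Also $J_0\operatorname{div}v=\operatorname{div}v^*$. So the singular terms cancel in $\frac d{dt}\|U^*\|_*^2$ as well. The commutators (3.10) and the sources $f_0,f_1$ contribute $O(NS)$. Two groups of terms remain.

*Second-order terms.* Let $A$ be a homogeneous second-order operator with constant coefficients, and let $a,\tilde a$ be scalar coefficients. For $f\in\{v,g,\phi,H\}$ and $h\in\{v,\phi,H\}$, (3.9) and one integration by parts give
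$$\langle J_j(aAf),\tilde aJ_jh\rangle=\langle a\tilde a\Theta^sAf^\sharp,h^\sharp\rangle+O\big((N+\|f\|_{s+1})(N+\|\mathcal R_jh\|_1)\big).$$
We have $\omega\|\mathcal R_jh\|_1\lesssim N$ by (3.8), and $\mathcal R_2=0$. After multiplication by the relevant factor $\mu$, $k$ or $\nu$, every error is $O(NS)$.

Now integrate the main terms by parts. Up to $O(NS)$, those with $f=h$ sum to at most $-c_0\mathcal D_U^2$. Those with $f=g$, $h=v$ are at most
$$C_0(\mu+k)\|\nabla g^\sharp\|\,\|\nabla v^\sharp\|\le C_0\mathcal D_\Theta\mathcal D_U .$$

*Magnetic terms.* By (3.9) and (3.1),
$$
\begin{aligned}
J_1(\rho^{-1}\operatorname{curl}H\times H)&=\rho^{-1}\big(H\cdot\nabla H^*-\nabla(H\cdot H^*)\big)+O(N),\\
J_2(H\cdot\nabla u-H\operatorname{div}u)&=H\cdot\nabla J_2v-H\operatorname{div}J_2v+O(S).
\end{aligned}
$$
Pair these with $v^*/\theta$ and $H^*/P$, and integrate by parts in the first. The sum is
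$$-\langle P^{-1}H^*,\ H\cdot\nabla\mathcal R_1v-H\operatorname{div}\mathcal R_1v\rangle+O(NS).$$
By (3.6), $\operatorname{div}\mathcal R_1v=\mathcal R_0\operatorname{div}v-\nabla(\Theta^m)\cdot v^\sharp=O(N)$.

A monomial (3.7) of $\mathcal R_1v$ with at least two differentiated factors has gradient $O(N)$. The remaining monomials are $c(\Theta)\partial^\alpha\Theta\,v$ with $|\alpha|=s$. For these we use
$$H\cdot\nabla\partial^\alpha\Theta=\rho\,\partial^\alpha b+O(N).$$
We are left with terms of the following form, where $a_\alpha$ is a coefficient:
$$|\langle\beta_\alpha-k\Delta\beta_\alpha-\nu\Delta\beta_\alpha,\ a_\alpha\cdot H^*\rangle|\lesssim N^2+\mathcal D_bN+\nu\|\nabla\beta_\alpha\|\,\|H^*\|_1\lesssim NS.$$
Altogether,
$$E_U'+c_0\mathcal D_U^2\le C_0\mathcal D_\Theta^2+O(NS).\tag{3.11}$$

*Step 5: conclusion.* Let $\mathcal E=E_U+A_0E_\Theta+E_b$, with $A_0=A_0(\gamma,s,R)$ large. By (3.4), (3.5), (3.11) and Young's inequality, $\mathcal E'\lesssim N^2$.

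Estimate (3.8) gives $\mathcal E\le\Gamma(N)$ and
$$\|U\|_s\le C_0\mathcal E^{1/2}+C(\|\nabla\Theta\|_{L^\infty})\big(\|U\|_{s-1}+\|U\|_{L^\infty}\mathcal E^{1/2}\big).$$
Bound the $L^\infty$ norms by $M$ and interpolate $\|U\|_{s-1}$ between $\|U\|$ and $\|U\|_s$. This gives $N^2\lesssim\mathcal E$. Using instead $\|\nabla\Theta\|_{L^\infty}\le C_0\mathcal E^{1/2}$ and $\|U\|_{L^\infty}\le C_0\|U\|_{s-1}$ gives $N\le\Gamma(\mathcal E)$. ∎

## 4. The slow part of the solution

In this section we assume
$$N\le K\quad\text{and}\quad\varepsilon\|(q,\phi)\|_{L^\infty}\le1\qquad\text{on }[0,T_1]\subset[0,T].\tag{4.1}$$
Constants may now depend on $K$ and $T$. Summing the Sobolev inequality over unit cubes gives
$$\|fh\|\le C\|f\|_{\rm ul}\|h\|_2 .\tag{4.2}$$

Let $\mathbb Q=I-\mathbb P$, and let $\mathcal G=\mathbb QL^2$ be the space of gradients. Decompose, orthogonally in $L^2(dx/\Theta)$,
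$$v=z+a,\qquad\operatorname{div}z=0,\qquad a\in\Theta\mathcal G.$$
Since $\operatorname{div}a=\operatorname{div}v$ and $\operatorname{curl}a=\nabla\log\Theta\times a$, induction on the order gives $\|a\|_s\le C$.

If $\tilde a$ is defined from the same $v$ and another weight $\tilde\Theta$, then $\langle a/\Theta-\tilde a/\tilde\Theta,a-\tilde a\rangle=0$. Hence
$$\|a-\tilde a\|\le C\|\Theta-\tilde\Theta\|_{L^\infty}\|v\|.\tag{4.3}$$

**Lemma 4.** *Every $a\in\Theta\mathcal G\cap H^1$ satisfies $\|a\|_{\rm ul}+\|\nabla a\|\le C\|\operatorname{div}a\|$.*

**Proof.** Sobolev's inequality gives $\|\mathbb Qa\|_{L^6}\le C\|\operatorname{div}a\|$. Since $\mathbb Pa$ is orthogonal to both $a/\Theta$ and $\mathbb Qa$,
$$\int|\mathbb Pa|^2/\Theta=\langle(1-\Theta^{-1})\mathbb Qa,\mathbb Pa\rangle .$$
Thus $\|\mathbb Pa\|\le C\|\Theta-1\|_{L^3}\|\mathbb Qa\|_{L^6}$, which bounds $\|a\|_{\rm ul}$. Finally, $\|\operatorname{curl}a\|\le C\|a\|_{\rm ul}$ by (4.2). ∎

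Define
$$\mathfrak a(t)=\|a\|_{\rm ul}+\|\nabla a\|_{\rm ul}+\|\nabla p\|_{\rm ul},$$
$$\hat\Theta=\Theta-\vartheta,\qquad\hat z=z-(w-k\nabla\vartheta),\qquad\hat H=H-B,$$
$$X^2=\|\hat\Theta\|^2+k\|\nabla\hat\Theta\|^2+\|\Theta^{-1/2}\hat z\|^2+\|\hat H\|^2.$$

**Lemma 5.** *We have*
$$\sup_{[0,T_1]}X\le C\big(e_0+\varepsilon+\|\mathfrak a\|_{L^2(0,T_1)}\big).$$
*Moreover, $e\le C(X+\varepsilon)$ and $\|u-w\|_{\rm ul}\le CX+\mathfrak a$.*

**Proof.** Put $y=u-a=z+k\nabla\Theta$ and $D_y=\partial_t+y\cdot\nabla$. Multiply the momentum equation by $e^{-\varepsilon q}$. Since $\partial_t(a/\Theta)$ and $\mathcal Va+\mu\operatorname{curl}\operatorname{curl}a$ are gradients, we obtain
$$
\begin{aligned}
D_y\Theta&=k\Theta\Delta\Theta+r_1,\\
\Theta^{-1}D_yy+\nabla\pi_1&=\operatorname{curl}H\times H+\mathcal Vy+r_2,\\
\partial_tH&=\operatorname{curl}(y\times H)+\nu\Delta H+r_3 .
\end{aligned}
$$
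Here $r_1=-a\cdot\nabla\Theta$, $r_3=\operatorname{curl}(a\times H)$, and
$$
\begin{aligned}
r_2={}&-\Theta^{-2}(\partial_t\Theta)a-\Theta^{-1}(a\cdot\nabla u+y\cdot\nabla a)-\mu\operatorname{curl}(\nabla\log\Theta\times a)\\
&-\varepsilon^{-1}(e^{\varepsilon\phi}-1)\nabla p+(e^{-\varepsilon q}-1)(\operatorname{curl}H\times H+\mathcal Vu).
\end{aligned}
$$
By (4.2), $\|(r_1,r_2,r_3)\|\le C(\mathfrak a+\varepsilon)$.

Put $\Sigma=k\|\Delta\hat\Theta\|=k\|\nabla^2\hat\Theta\|$. Subtract (1.2), noting that $y-w=\hat z+k\nabla\hat\Theta$, that $\operatorname{div}\hat z=0$, and that $\|\partial_tw\|_{L^\infty}\le C$ by (1.6). This gives
$$
\begin{aligned}
D_y\hat\Theta&=k\Theta\Delta\hat\Theta+F_1,\\
\Theta^{-1}D_y\hat z+\nabla\pi_2&=H\cdot\nabla\hat H+\mu\Delta\hat z-k\Theta^{-1}\nabla(k\Theta\Delta\hat\Theta+F_1)+F_2,\\
D_y\hat H&=H\cdot\nabla\hat z+\nu\Delta\hat H+F_3,
\end{aligned}
$$
with $\|(F_1,F_2)\|\le C(X+\mathfrak a+\varepsilon)$ and $\|F_3\|\le C(X+\Sigma+\mathfrak a+\varepsilon)$.

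Pair these equations with $\hat\Theta-k\Delta\hat\Theta$, $\hat z$ and $\hat H$. The magnetic terms cancel. For the third term on the right of the second equation, use
$$\langle\Theta^{-1}\nabla f,\hat z\rangle=-\langle f,\hat z\cdot\nabla\Theta^{-1}\rangle.$$
Young's inequality then gives
$$(X^2)'+c\Sigma^2\le C(X^2+\mathfrak a^2+\varepsilon^2).$$

At $t=0$, pair $\hat z/\Theta=(u-a-w-k\nabla\hat\Theta)/\Theta$ with $\hat z$. Since $\langle a/\Theta,\hat z\rangle=0$, we get $X(0)\le Ce_0$. Gronwall's lemma proves the first claim. The other two follow from $\mathbb P(u/\Theta)=\mathbb P(y/\Theta)$ and $u-w=\hat z+k\nabla\hat\Theta+a$. ∎

**Lemma 6.** *On $[0,T_1]$, $\ \mathfrak a+\|\nabla p\|\le C(d_0+\varepsilon)$.*

**Proof.** Let a dot denote $\varepsilon\partial_t$, and put $h=\|(\dot q,\dot\phi,\dot v,0)\|_*$. The equations and (4.1) give
$$\|(\dot q,\dot\phi,\dot v)\|_2\le C,\qquad\|\dot\Theta\|_3+\|(\dot g,\dot H)\|_2+\|(\dot\rho,\dot\theta)\|_{L^\infty}\le C\varepsilon .$$
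They also show that $h+\varepsilon$ is comparable to $\|\operatorname{div}v\|+\|\nabla p\|+\varepsilon$.

Apply $\varepsilon\partial_t$ to (2.2). The only singular commutator is $\varepsilon^{-1}\dot\theta\nabla p$, whose norm is at most $C(h+\varepsilon)$. Thus the three expressions
$$D\dot q+\frac{\operatorname{div}\dot v}\varepsilon,\qquad D\dot\phi+(\gamma-1)\frac{\operatorname{div}\dot v}\varepsilon-\frac\kappa\rho\Delta\dot\phi,\qquad D\dot v+\frac{\theta\nabla\dot p}\varepsilon-\frac{\mathcal V\dot v}\rho$$
have $L^2$ norms at most $C(h+\varepsilon+k\|\nabla\dot\phi\|+k\|\nabla\dot v\|)$.

In the energy identity the singular terms cancel. The dissipation absorbs the two gradient terms, since $k^2\le C\min(k,\mu)$. Hence $(h^2)'\le C(h^2+\varepsilon^2)$, and so $h\le C(d_0+\varepsilon)$. Lemma 4 completes the proof. ∎

## 5. Quantitative decay of sound waves

Now let $\Omega=\mathbb R^3$. In Lemma 7 and Proposition 8, $\Theta$ is smooth, independent of time, and satisfies
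$$R^{-1}\le\Theta\le R,\qquad\|\Theta-1\|_s\le K,\qquad|\nabla\Theta|\le K\langle x\rangle^{-1-2\eta}.\tag{5.1}$$
The constants are uniform over this class. The *small case* means that $|\nabla\Theta|\le a_1\langle x\rangle^{-1-2\eta}$ for a sufficiently small $a_1=a_1(R,\eta)$.

The next estimate is of the type proved by Burq [2]. We use the spherical energy method of Cardoso–Vodev [3], Datchev [4] and Rodnianski–Tao [20].

**Lemma 7.** *For $\sigma>0$, $f\in H^2$ and $F=(\mathcal L_0-\sigma^2)f$,*
$$\int\langle x\rangle^{-2}\big(|\nabla f|^2+\sigma^2|f|^2\big)\le Ce^{C\sigma}\|F\|\big(\|F\|+\|\nabla f\|+\sigma\|f\|\big).$$
*In the small case, the factor $e^{C\sigma}$ can be omitted.*

**Proof.** We may take $f\in C_c^\infty$ and real. For $\ell\ge1$, define $W(r)$ by
$$W(0)=0,\qquad W'=\min\{1,(\ell/r)^{1+\eta}\}.$$
Then $W$ is bounded and concave, and $r\le W/W'\le C_\eta r\langle r\rangle^\eta$. Consequently
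$$d(r):=\frac W{W'}\sup_{|x|=r}|\nabla\log\Theta|\le C_1\min\{r,\langle r\rangle^{-\eta}\},$$
with $C_1$ independent of $\ell$.

Let $\psi\ge0$ be Lipschitz and vanish for $r\ge\ell$. Put $\Phi(r)=\int_0^r\psi$ and $\xi=re^\Phi f$. Regard $\xi$ as a function of $r$ with values in $L^2(\mathbb S^2)$, whose norm is $|\cdot|$. With $n=\psi^2+\sigma^2/\Theta$,
$$\xi''+r^{-2}\Delta_{\mathbb S}\xi+n\xi=2\psi\xi'+\psi'\xi-re^\Phi(\nabla\log\Theta\cdot\nabla f+F/\Theta).\tag{5.2}$$
Set
$$\mathcal J=|\xi'|^2+(\sigma+\psi)^2|\xi|^2+r^{-2}\big(|\nabla_{\mathbb S}\xi|^2+|\xi|^2\big),\qquad I=\int_0^\infty W'\mathcal J\,dr,\qquad G=|re^\Phi\nabla f|.$$
Then $G^2\le3\mathcal J$, so the left side of the lemma is at most $CI$. Since $W'$ is nonincreasing, Hardy's inequality on intervals $(0,r)$ gives
$$\int W'r^{-2}|\xi|^2\le4\int W'|\xi'|^2.$$

Let $\mathcal F=|\xi'|^2+\langle n\xi,\xi\rangle-r^{-2}|\nabla_{\mathbb S}\xi|^2$. Then
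$$
\begin{aligned}
(W\mathcal F)'={}&W'\big(|\xi'|^2+\langle n\xi,\xi\rangle\big)+(2W/r-W')r^{-2}|\nabla_{\mathbb S}\xi|^2\\
&+W\langle n'\xi,\xi\rangle+2W\langle\xi''+r^{-2}\Delta_{\mathbb S}\xi+n\xi,\xi'\rangle .
\end{aligned}
$$
The integral of the left side is zero. Insert (5.2) and use $2W/r-W'\ge W'$. With $c_1=1/(5R)$, we get
$$
\begin{aligned}
c_1I+4\int W\psi|\xi'|^2\le{}&2\int W|\psi'|\big(\psi|\xi|^2+|\xi||\xi'|\big)\\
&+\int W'd\,\big(R\sigma^2|\xi|^2+2G|\xi'|\big)+\mathcal B,
\end{aligned}\tag{5.3}
$$
where $\mathcal B=2R\int W|re^\Phi F||\xi'|$.

Fix $r_0\ge1$, independent of $\ell$, such that $(R+4)d\le c_1/4$ for $r\ge r_0$. The part $r\ge r_0$ of the second integral on the right is then at most $c_1I/4$.

*The small case.* Here $(R+4)d\le c_1/4$ for all $r$. Take $\psi=0$ and $\ell=1$. Then $I\le C\mathcal B\le C\|F\|\|\nabla f\|$.

*Low frequencies.* Take $\psi=0$ and $\ell\ge2r_0$. The part $r\le r_0$ is at most
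$$C\sigma^2I+C\|\nabla f\|_{L^2(B_{r_0})}I^{1/2}.$$
Let $\chi_\ell$ be a standard cutoff, equal to $1$ on $B_{\ell/2}$ and supported in $B_\ell$. Then $|\operatorname{div}(\Theta\nabla\chi_\ell)|\le C\ell^{-2}$. Lemma 4, applied to $\Theta\nabla(\chi_\ell f)$, gives
$$\|\nabla f\|_{L^2(B_{r_0})}\le C\|\mathcal L_0(\chi_\ell f)\|\le C\big(\|F\|+(\sigma+\ell^{-1})I^{1/2}\big),$$
with $C$ independent of $\ell$. Fix $\ell$ large and $\sigma_*>0$ small. For $\sigma\le\sigma_*$, (5.3) yields $I\le C\|F\|(\|F\|+\|\nabla f\|)$.

*Frequencies $\sigma\ge\sigma_*$.* For $A\ge2$, put $c_2=c_1/12$ and $\ell=r_0A^{1/c_2}$. Define $\psi$ by
$$\sigma+\psi=\sigma\max\big\{1,\ A\min\{1,(r_0/r)^{c_2}\}\big\}.$$
On the support of $\psi$ we have $W=r$ and $r|\psi'|\le c_2(\sigma+\psi)$. So the first term on the right of (5.3) is at most $3c_2I=c_1I/4$.

On $[0,r_0]$ we have $\psi=(A-1)\sigma$ and $d^2\le C_1^2r$. Hence
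$$d\,\big(R\sigma^2|\xi|^2+2G|\xi'|\big)\le4r\psi|\xi'|^2+\Big(\frac{RC_1}{A^2}+\frac{C_1^2}{(A-1)\sigma_*}\Big)\mathcal J .$$
Fix $A$ so large that the last bracket is at most $c_1/4$. Since $\psi,\Phi\le C\sigma$, we obtain
$$I\le C\mathcal B\le Ce^{C\sigma}\|F\|(\|\nabla f\|+\sigma\|f\|).\qquad∎$$

The acoustic operator
$$\mathcal A(p,v)=(\gamma\operatorname{div}v,\ \Theta\nabla p)$$
is skew-adjoint for the norm $(\int|p|^2/\gamma+|v|^2/\Theta)^{1/2}$. It vanishes on pairs $(0,z)$ with $\operatorname{div}z=0$. It preserves their orthogonal complement $\mathcal H=L^2\times\Theta\mathcal G$, on which its domain is $\mathcal H\cap H^1$.

**Proposition 8.** *For $V_0\in\mathcal H\cap H^s$ and $L\ge2$,*
$$\frac1L\int_0^L\|e^{-t\mathcal A}V_0\|_{\rm ul}^2\,dt\le C(\log L)^{-2s}\|V_0\|_s^2 .$$
*In the small case, $(\log L)^{-2s}$ can be replaced by $L^{-\eta/24}$.*

The passage from spectral to time-averaged bounds follows Kato [15]. Spectral methods were used for low Mach number limits with a fixed acoustic operator in [6].

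**Proof.** We may assume that $L$ is large and $\|V_0\|_s=1$. Put $V(t)=e^{-t\mathcal A}V_0$, $\varrho=L^{1/12}$ and $\mathcal O=B_{2\varrho}$. Let $\Lambda\ge1$.

*Narrow spectral windows.* Let $\Psi=(p,a)\in\mathcal H$ have norm one. Suppose that its spectral support for $i\mathcal A$ lies within $1/L$ of some $\tau\in[-\Lambda,\Lambda]$. Then
$$\|(\mathcal L_0-\tau^2/\gamma)p\|\le C\Lambda/L,\qquad\|\tau a-i\Theta\nabla p\|\le C/L,\qquad\|\nabla p\|\le C\Lambda .$$
Lemma 7 gives
$$|\tau|\,\|\Psi\|_{L^2(\mathcal O)}\le C\varrho\Lambda e^{C\Lambda}L^{-1/2}.$$
Lemma 4 and Sobolev's inequality give
$$\|\Psi\|_{L^2(\mathcal O)}\le C\varrho^{3/2}\|\mathcal A\Psi\|\le C\varrho^{3/2}(|\tau|+1/L).$$
Use the first bound if $|\tau|\ge L^{-1/4}$, and the second otherwise. In both cases
$$\|\Psi\|_{L^2(\mathcal O)}^2\le C\Lambda^2e^{C\Lambda}L^{-1/4}.\tag{5.4}$$

*The inner region.* Let $V_j(t)$ be the spectral projection of $V(t)$ to $[j/L,(j+1)/L)\cap[-\Lambda,\Lambda]$. Choose an integrable function $\varpi\ge\mathbf 1_{[0,1]}$ whose Fourier transform is supported in $[-1,1]$. Comparing time frequencies, we find
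$$\int\varpi(t/L)\,\langle V_j(t),V_l(t)\rangle_{L^2(\mathcal O)}\,dt=0\qquad\text{for }|j-l|\ge3 .$$
The remaining pairs are bounded by (5.4) and the orthogonality of the $V_j$ in $\mathcal H$. Since $\|\mathcal A^sV_0\|\le C$, the part of $V$ with spectrum outside $[-\Lambda,\Lambda]$ has norm at most $C\Lambda^{-s}$. Therefore
$$\frac1L\int_0^L\|V\|_{L^2(\mathcal O)}^2\,dt\le C\big(\Lambda^2e^{C\Lambda}L^{-1/4}+\Lambda^{-2s}\big).\tag{5.5}$$

*The outer region.* The norms of $V$ and $\mathcal AV$ in $\mathcal H$ are conserved, so $\|V(t)\|_1\le C$ by Lemma 4. Let $(p_1,v_1)=(1-\chi_{2\varrho})V$. By (5.1),
$$\|\mathbb Pv_1\|_{L^6}\le C\|\operatorname{curl}v_1\|\le C/\varrho .$$
Also $|\Theta-1|\le C\langle x\rangle^{-2\eta}$. Thus $\tilde V=(p_1,\mathbb Qv_1)$ satisfies
$$\|\partial_t\tilde V+\mathcal A_0\tilde V\|\le C\varrho^{-2\eta},$$
where $\mathcal A_0$ is the acoustic operator with $\Theta=1$.

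Divide $[0,L]$ into intervals of length between $\varrho^\eta$ and $2\varrho^\eta$. On each, $\tilde V$ is within $C\varrho^{-\eta}$ in $L^2$ of a free wave with data bounded in $H^1$. Strichartz's inequality [21] states that
$$\|e^{it|\nabla|}f\|_{L^4(\mathbb R^{1+3})}\le C\|f\|_{\dot H^{1/2}}.$$
With Hölder's inequality, it bounds the average of $\|\tilde V\|_{\rm ul}^2$ on each interval by $C\varrho^{-\eta/2}$. Hence
$$\frac1L\int_0^L\|(1-\chi_{2\varrho})V\|_{\rm ul}^2\,dt\le CL^{-\eta/24}.$$

Add (5.5) with $\Lambda=c\log L$ and $c$ small. In the small case the exponential is absent, and we take $\Lambda=L^{1/16}$. ∎

We now return to the nonlinear solution.

**Proposition 9.** *Assume (4.1) and the decay hypothesis of Theorem 2(a). For small $\varepsilon$,*
$$\|(p,a)\|_{L^2(0,T_1;L^2_{\rm ul})}\le C|\log\varepsilon|^{-s},\qquad\|\mathfrak a\|_{L^2(0,T_1)}\le C|\log\varepsilon|^{1-s}.$$
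*Under the hypothesis of Theorem 2(b), with $a_0$ small depending also on $K$, both bounds can be replaced by $C\varepsilon^{\eta/256}$.*

**Proof.** Differentiating (2.1) gives $(D-k\Theta\Delta)|\nabla\Theta|^2\le C|\nabla\Theta|^2$. Comparison with a multiple of $e^{C't}\langle x\rangle^{-2-4\eta}$ yields
$$\sup_x\langle x\rangle^{1+2\eta}|\nabla\Theta(t)|\le C\sup_x\langle x\rangle^{1+2\eta}|\nabla\Theta_0|.$$
So every $\Theta(t)$ satisfies (5.1) with a larger $K$. It falls in the small case if $a_0$ is small.

Let $L=\varepsilon^{-1/4}$. Fix $t_0$, and let $\mathcal A$ have the frozen coefficient $\Theta(t_0)$. For $t\in[t_0,t_0+\varepsilon L]\cap[0,T_1]$ we have $\|\Theta(t)-\Theta(t_0)\|_{L^\infty}\le C\varepsilon L$. Hence (2.2) gives
$$\|(\varepsilon\partial_t+\mathcal A)(p,v)\|\le C\varepsilon L .$$
By Duhamel's formula and (4.3),
$$\big\|(p,a)(t)-e^{-(t-t_0)\mathcal A/\varepsilon}(p,a)(t_0)\big\|\le C\varepsilon L^2=C\varepsilon^{1/2}.$$

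Proposition 8 now bounds the integral of $\|(p,a)\|_{\rm ul}^2$ over this interval by $C\varepsilon L|\log\varepsilon|^{-2s}$. In the small case the bound is $C\varepsilon L\,\varepsilon^{\eta/96}$. Summing over at most $1+T/(\varepsilon L)$ intervals gives the estimates for $(p,a)$.

The estimates for $\mathfrak a$ follow from Hölder's inequality in time and the local interpolation inequality
$$\|\nabla f\|_{\rm ul}\le C\|f\|_{\rm ul}^{1-1/s}\|f\|_s^{1/s}.\qquad∎$$

## 6. Proof of Theorem 2

It remains to prove (4.1) on all of $[0,T]$. We show that, outside a set of times of small measure, $M$ is bounded independently of $K$.

*The entropy fluctuation.* Put $\zeta=\phi-(\gamma-1)q$, so that
$$\gamma q=p-\zeta,\qquad\gamma\phi=\zeta+(\gamma-1)p.$$
Let $\bar\zeta$ solve the linear problem
$$\partial_t\bar\zeta+w\cdot\nabla\bar\zeta=k\Delta(\vartheta\bar\zeta),\qquad\bar\zeta(0)=\zeta(0).$$
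For $|\alpha|\le4$,
$$-k\langle\nabla\partial^\alpha(\vartheta\bar\zeta),\nabla\partial^\alpha\bar\zeta\rangle\le C_0k\|\nabla\vartheta\|_4^2\|\bar\zeta\|_4^2 .$$
Together with (1.6) and the transport estimate, this bounds $\|\bar\zeta\|_4$ in terms of $\gamma,s,R,T$. Thus
$$\bar Y=\big(-\bar\zeta/\gamma,\ \bar\zeta/\gamma,\ w-k\nabla\vartheta,\ B,\ \vartheta-1,\ \omega\nabla\vartheta\big)$$
is bounded in $H^4$, and $\|\bar Y\|_{W^{2,\infty}}\le M_0=M_0(\gamma,s,R,T)$.

*Choice of $K$.* Let $\mathcal E_0=\mathcal E_0(\gamma,s,R)$ bound $\mathcal E(0)$, and set
$$K=1+\Gamma\big(\mathcal E_0\,e^{1+T\Gamma(M_0+1)}\big).$$
Then $N(0)\le K-1$. Suppose that $N\le K$ on $[0,T_1]\subset[0,T]$. For small $\varepsilon_0$, (4.1) holds. Below, $o(1)$ denotes quantities that tend to zero with $\varepsilon_0$, uniformly in the data, the coefficients and $T_1$.

*Closeness to $\bar Y$.* We have $\|(\mathfrak a,\|p\|_{\rm ul})\|_{L^2(0,T_1)}=o(1)$ in cases (a) and (b), by Proposition 9. In case (c) on $\mathbb R^3$, the same follows from Lemma 6 and Sobolev's inequality. Set $\bar p=0$ in these cases.

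On $\mathbb T^3$, let the constant $\bar p$ be the initial mean of $p$. By (1.1),
$$\frac d{dt}\int\frac{P-1}\varepsilon=(\gamma-1)\int Pu\cdot\nabla p+\varepsilon\int Q .$$
Lemma 6 and Poincaré's inequality therefore give $\sup_t\|p-\bar p\|=o(1)$. To account for $\bar p$, add $-k\bar p\Delta\vartheta$ to the right side of the equation for $\bar\zeta$, and add $(\bar p/\gamma,(\gamma-1)\bar p/\gamma)$ to the first two components of $\bar Y$. Then $\bar\zeta-\bar p$ solves the original homogeneous equation, and $|\bar p|\le C_0$. So $\bar Y$ still has a bound $M_0(\gamma,s,R,T)$, and we use this $M_0$ in the definition of $K$.

In all cases Lemma 5 gives $\sup X=o(1)$. By the compact embedding $H^4\subset W^{2,\infty}$ on unit balls, for every $\iota>0$,
$$\|f\|_{W^{2,\infty}}\le\iota\|f\|_4+C_\iota\|f\|_{\rm ul}.\tag{6.1}$$
Hence $p-\bar p$, $u-w$ and $\Theta-\vartheta$ are $o(1)$ in $L^2(0,T_1;W^{2,\infty})$.

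From (2.2),
$$\|D\zeta-k\Delta(\Theta\zeta)+k\bar p\Delta\Theta\|_{L^\infty}\le C\big(\varepsilon+\|p-\bar p\|_{W^{2,\infty}}\big).$$
It follows that
$$D(\zeta-\bar\zeta)-k\Delta\big(\Theta(\zeta-\bar\zeta)\big)=o(1)\quad\text{in }L^1(0,T_1;L^\infty).$$
The maximum principle gives $\zeta-\bar\zeta=o(1)$ uniformly.

Every component of $Y-\bar Y$ is now $o(1)$ in $L^2(0,T_1;L^2_{\rm ul})$ and bounded in $H^4$. By (6.1), $Y-\bar Y=o(1)$ in $L^2(0,T_1;W^{2,\infty})$.

*Closing the argument.* The set of times at which $M>M_0+1$ therefore has measure $o(1)$. At all times $M\le C_0K$. So for small $\varepsilon_0$,
$$\int_0^{T_1}\Gamma(M)\,dt\le T\Gamma(M_0+1)+1 .$$
Proposition 3 gives $N\le K-1$ on $[0,T_1]$. By continuity and the continuation criterion, the solution exists on $[0,T]$ with $N\le K$. This proves (1.5).

Parts (a) and (b) now follow from Lemma 5 and Proposition 9. Part (c) follows from Lemmas 5 and 6. ∎

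## 7. Optimality for the linearized equations

If $\mu=\lambda=\nu=\kappa=0$, then $(\rho,\theta,u,H)=(1/\Theta,\Theta,0,0)$ is a steady solution for every $\Theta(x)$. The linearized equation for $V=(p,u)$ is $\varepsilon\partial_tV+\mathcal AV=0$.

The next proposition, with $L=T/\varepsilon$, shows that the rate $|\log\varepsilon|^{-s}$ cannot be improved for this equation. It uses the classical trapped-ray construction; compare Ralston [19]. Real examples for the time-integrated bound are obtained by taking real or imaginary parts.

**Proposition 10.** *There is $\Theta>0$ with $\Theta-1\in C_c^\infty(\mathbb R^3)$ with the following property. For every large $L$ there is $V_0\in\mathcal H$, with $\|V_0\|_s\le1$, such that the pressure component of $e^{-t\mathcal A}V_0$ satisfies*
$$\|p(t)\|_{\rm ul}\ge c(\log L)^{-s}\qquad\text{for }0\le t\le L.$$

**Proof.** Take $\Theta$ radial, with $\Theta=r^2(1+(r-2)^2)$ for $1\le r\le3$. Let $\mathsf Y_n$ be a normalized spherical harmonic of degree $n$, and put $h^{-2}=n(n+1)$. On functions $f(r)\mathsf Y_n$ in this shell, $\mathcal L_0$ acts as
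$$-r^{-2}(r^2\Theta f')'+h^{-2}\big(1+(r-2)^2\big)f .$$
Let $f$ be the normalized first Dirichlet eigenfunction on $[1,3]$, with eigenvalue $\sigma^2$. Test functions concentrated near $r=2$ show that $h^2\sigma^2\to1$ as $n\to\infty$.

For Lipschitz $\varphi$, pairing the equation with $e^{2\varphi/h}f$ gives Agmon's identity
$$\int_1^3\Big[h^2\Theta\,|(e^{\varphi/h}f)'|^2+\big(1+(r-2)^2-h^2\sigma^2-\Theta\varphi'^2\big)e^{2\varphi/h}f^2\Big]r^2dr=0 .$$
Take $\varphi=c(|r-2|-\frac12)_+$ with $c$ small. It follows that the $H^1$ norm of $f$ on $\{|r-2|\ge\frac34\}$ is $O(e^{-c'n})$.

Let $\chi\in C_c^\infty(1,3)$ equal $1$ for $|r-2|\le\frac34$, and put $p_n=\chi f\mathsf Y_n$. Then
$$\|p_n\|\ge\tfrac12,\qquad\|(\mathcal L_0-\sigma^2)p_n\|\le Ce^{-c'n}.$$
Differentiating the ordinary differential equation gives $\|p_n\|_j\le C_jn^j$.

Put $\tau=\sqrt\gamma\,\sigma$ and $V_n=(p_n,i\Theta\nabla p_n/\tau)$. Then $\|V_n\|_s\le Cn^s$ and $\|(i\mathcal A-\tau)V_n\|\le Ce^{-c'n}$. Duhamel's formula gives
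$$\|e^{-t\mathcal A}V_n-e^{i\tau t}V_n\|\le CLe^{-c'n}\qquad(0\le t\le L).$$
Choose $n=\lceil2\log L/c'\rceil$ and $V_0=V_n/(Cn^s)$. Since $p_n$ is supported in $B_3$, the claim follows. ∎
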